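# BOUNDED IMPORTANCE WEIGHTS FOR SPARSE BINARY CONTINGENCY TABLES

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blanchet [*Ann. Appl. Probab.* **19** (2009) 949–982] analyzed a sequential importance sampler of Chen, Diaconis, Holmes and Liu for counting binary tables with row sums $r_i$, column sums $c_j$ and total $d$. For bounded $r_i$ and $\sum c_j^2=O(d)$, he proved that the estimator is strongly efficient if $\max c_j=o(d^{1/2})$, and exponentially efficient if $\max c_j=o(d^{1/4-\delta_0})$ for some $\delta_0>0$. We give one short, elementary proof of both statements, and it needs neither condition on $\max c_j$. We show that the estimator never exceeds a constant multiple of its mean. It follows that $O(d^2\varepsilon^{-2}\log(\delta^{-1}))$ operations give relative error $\varepsilon$ with probability $1-\delta$. The proof uses no Lyapunov function and no asymptotic enumeration formula.

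## 1. Introduction

This paper concerns the efficiency of sequential importance sampling (SIS) for counting the arrays $(x_{ij})\in\{0,1\}^{m\times n}$ with

$$
\sum_{j=1}^n x_{ij}=r_i\quad(1\le i\le m),\qquad \sum_{i=1}^m x_{ij}=c_j\quad(1\le j\le n).
$$

We call such an array a *table*. We write $\mu$ for the number of tables and put $d=\sum_i r_i=\sum_j c_j$. Chen et al. (2005) proposed to generate a table one column at a time, and to estimate $\mu$ by the reciprocal $L$ of the probability of the table obtained.

Blanchet (2009, Theorem 2) gave guarantees for one of their samplers when

$$
\max_i r_i\le R,\qquad \sum_j c_j^2\le Kd \tag{1}
$$

for constants $R$ and $K$. The first part of his theorem states that $L/\mu$ has bounded variance if also $\max c_j=o(d^{1/2})$. The second states that $L/\mu$ has a bounded exponential moment if $\max c_j=o(d^{1/4-\delta_0})$. His proof extends an enumeration formula of McKay (1984) and then expands the one-step likelihood ratio for columns of unbounded size. For the first part, it also constructs a Lyapunov function and applies a supermartingale argument.

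We show that (1) alone implies $L\le C\mu$, where $C$ depends only on $R$ and $K$. This contains both parts. The proof compares $L$ and $\mu$ with

$$
\varphi=\frac{d!}{\prod_i r_i!\,\prod_j c_j!}.
$$

A single swapping argument gives $\varphi=O(\mu)$. The bound $L=O(\varphi)$ rests on the following observation. By (1), the columns with $c_j>2K$ contain at most half of the ones, and the algorithm fills them first. While half of the ones remain to be placed, a trivial bound on the likelihood ratio suffices. After these columns, *all* remaining margins are bounded. A step then reduces to computing two expectations, and the resulting bounds telescope. So no expansion is ever needed for a large column.

Two ideas are taken from Blanchet (2009): writing $L$ as a product of one-step ratios relative to McKay's approximation, and the cancellation of first-order terms in those ratios (his Lemma 4). Our Lemma 4 is a version of that cancellation for bounded margins, which we prove directly by sampling without replacement. The split of the columns is what makes this easy case sufficient.

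The fact that $\mu/\varphi$ stays bounded away from zero is known, in greater generality; see Blanchet and Stauffer (2013) and Janson (2014). Our proof of it is a standard switching, in the spirit of McKay (1984) and Erdős and Spencer (1991). Related lower bounds are in Lu and Székely (2009).

Blanchet and Stauffer (2013) use that fact to count tables with the configuration model. Their estimator is faster, but it is a different one, and their result does not control the SIS weights. Bayati, Kim and Saberi (2010) analyze a sampler that adds one edge at a time. Harrison and Miller (2013) develop further column proposals, and Bezáková et al. (2012) give margins on which a related SIS procedure needs exponentially many replications. We know of no proof of Blanchet's theorem other than the original one.

Section 2 fixes notation. Section 3 gives the lower bound on $\mu$ and the algorithm, and Section 4 recalls the two notions of efficiency. The main result, Theorem 2, is proved in Section 5. The only outside result that we use is Hoeffding's inequality.

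## 2. Counting and importance sampling

*Notational convention.* Empty rows and columns play no role, so we take all margins to be positive. In particular, $m,n\le d$. The columns are ordered so that $c_1\ge\cdots\ge c_n$. We assume (1) throughout, and **the constants in $O(\cdot)$ depend only on $R$ and $K$**. For $1\le k\le n$, put

$$
d_k=\sum_{j\ge k}c_j,\qquad \theta_k=\frac{1}{d_k^2}\sum_{j\ge k}c_j(c_j-1),
$$

and let $\theta_{n+1}=0$.

Suppose that a random procedure either fails or returns a table, and that it returns each table $T$ with probability $q(T)>0$. Let $L=1/q(T)$ if it returns $T$, and $L=0$ if it fails. Then

$$
EL=\sum_T q(T)\cdot\frac1{q(T)}=\mu .
$$

Blanchet (2009) phrases his results for the probability $u=\mu/\prod_j\binom m{c_j}$, and divides $L$ by the same product. Efficiency depends only on $L/EL$, so the two formulations are equivalent.

## 3. Approximating the count and algorithm design

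We need only the following one-sided estimate of $\mu$. Its proof closes this section.

**Theorem 1.** *If $d\ge16R^2K$, then $\varphi\le e^{2RK}\mu$.*

In the algorithm, $s_i$ is the number of ones that row $i$ still needs.

**Algorithm 1.**

*Step 1.* Sort the columns as in Section 2. Set $\mathbf s\leftarrow(r_1,\dots,r_m)$ and $L\leftarrow1$.

*Step 2.* For $k=1,\dots,n$, do the following. If fewer than $c_k$ entries of $\mathbf s$ are positive, output $L=0$ and stop. Otherwise let

$$
a_i=s_i\,e^{\theta_{k+1}(s_i-1)},\qquad W_k=\sum_{\Gamma\subseteq\{1,\dots,m\},\ |\Gamma|=c_k}\ \prod_{i\in\Gamma}a_i .
$$

Choose a set $\Gamma$ of $c_k$ rows with probability $\prod_{i\in\Gamma}a_i/W_k$, and put the ones of column $k$ in these rows. Multiply $L$ by $W_k/\prod_{i\in\Gamma}a_i$, and decrease $s_i$ by one for each $i\in\Gamma$.

*Step 3.* Output $L$.

This is Algorithm 1 of Blanchet (2009). The weights there are $s_ie^{2\gamma s_i}$ with $2\gamma=\theta_{k+1}$. They differ from the $a_i$ by a common factor, which affects neither the law of $\Gamma$ nor $L$.

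A run that reaches Step 3 ends with $\mathbf s\ge0$ and $\sum_i s_i=0$, so it has produced a table. Every table is produced with positive probability. Hence $EL=\mu$.

We count arithmetic operations, comparisons, exponentials and uniform random draws at unit cost. The implementation below is standard [see Chen and Liu (1997) and Harrison and Miller (2013)].

**Lemma 1.** *Algorithm 1 can be run in $O(d^2)$ operations.*

*Proof.* Sorting the columns and computing the $\theta_k$ take $O(n^2)$ operations. At step $k$, let $w(l,i)$ be the sum of $\prod_{h\in\Gamma}a_h$ over the $l$-element subsets $\Gamma$ of $\{1,\dots,i\}$. The recursion

$$
w(l,i)=w(l,i-1)+a_i\,w(l-1,i-1)
$$

gives all values with $l\le c_k$ and $i\le m$, including $W_k=w(c_k,m)$, in $O(mc_k)$ operations. To sample $\Gamma$, scan $i=m,\dots,1$. If $l\ge1$ rows are still to be chosen, take row $i$ with probability $a_iw(l-1,i-1)/w(l,i)$. The total cost is $O(n^2+md)=O(d^2)$. $\square$

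*Proof of Theorem 1.* Take $d$ labeled points, of which $r_i$ belong to row $i$. Divide the positions $1,\dots,d$ into consecutive blocks of lengths $c_1,\dots,c_n$. An *arrangement* puts one point in each position. Two positions *clash* if they lie in the same block and hold points of the same row.

Let $A_t$ be the set of arrangements with no clash among the positions $1,\dots,t$. Then $|A_0|=d!$. An arrangement in $A_d$ defines a table, by recording which rows occur in each block. Each table arises in $\prod_ir_i!\prod_jc_j!$ ways, so $|A_0|/\varphi\cdot\mu=|A_d|$. It therefore suffices to show that $|A_0|\le e^{2RK}|A_d|$.

Fix a position $t$, in block $j$ say. Take an arrangement in $A_{t-1}\setminus A_t$, and let $i$ be the row of the point at $t$. Call a position $v$ *free* if

- (a) the row of the point at $v$ does not occur in block $j$, and
- (b) row $i$ does not occur in the block of $v$.

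Condition (a) fails for at most $Rc_j$ positions, and (b) fails for at most $Rc_1$. Since $c_j\le c_1\le\sqrt{Kd}\le d/(4R)$, at least $d/2$ positions are free.

Swap the points at $t$ and at a free position $v$, which necessarily lies outside block $j$. Neither $t$ nor $v$ is now in any clash, so the new arrangement lies in $A_t$. Moreover, row $i$ still occurs in block $j$, because $t$ was in a clash before the swap. Thus $v$ now holds a point whose row occurs in block $j$.

An arrangement in $A_t$ has at most $Rc_j$ such positions $v$, and together with $v$ it determines the original arrangement. Counting the swaps in both directions gives

$$
\frac d2\,|A_{t-1}\setminus A_t|\le Rc_j\,|A_t|,\qquad\text{so}\qquad |A_{t-1}|\le e^{2Rc_j/d}\,|A_t| .
$$

Block $j$ contains $c_j$ values of $t$. Chaining these inequalities therefore gives

$$
|A_0|\le\exp\Big(\frac{2R}d\sum_jc_j^2\Big)|A_d|\le e^{2RK}|A_d|.\qquad\square
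$$

## 4. Complexity notions

We use the two notions of efficiency in Blanchet (2009).

**Definition.** A family of nonnegative estimators $L$ with positive means is *strongly efficient* if $\operatorname{Var}(L/EL)$ is bounded over the family. It is *exponentially efficient* if $E\exp(\lambda L/EL)$ is bounded over the family for some $\lambda>0$.

**Lemma 2.** *Suppose that $0\le L\le C\,EL$ throughout the family, for a constant $C$. Then the family is strongly and exponentially efficient. For $\varepsilon,\delta\in(0,1)$, the average of $\lceil\frac12C^2\varepsilon^{-2}\log(2/\delta)\rceil$ independent copies of $L$ is within $\varepsilon EL$ of $EL$ with probability at least $1-\delta$.*

*Proof.* We have $\operatorname{Var}(L/EL)\le C^2$ and $E\exp(\lambda L/EL)\le e^{\lambda C}$. By Hoeffding's (1963) inequality, the average of $\nu$ independent variables with values in $[0,C]$ differs from its mean by $\varepsilon$ or more with probability at most $2\exp(-2\nu\varepsilon^2/C^2)$. Apply this to copies of $L/EL$. $\square$

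## 5. Complexity analysis

We can now state the main result.

**Theorem 2.** *For all $R$ and $K$ there is a constant $C$ such that, for all margins satisfying (1), every output of Algorithm 1 satisfies*

$$
0\le L\le C\mu .
$$

*Consequently, if $\max_ir_i=O(1)$ and $\sum_jc_j^2=O(d)$ as $d\to\infty$, then:*

(i) *$L$ is both strongly efficient and exponentially efficient.*

(ii) *$O(d^2\varepsilon^{-2}\log(2/\delta))$ operations suffice to estimate $\mu$, or $u$, with relative error at most $\varepsilon$ with probability at least $1-\delta$.*

As $\varepsilon,\delta\to0$, the bound in (ii) implies both of the bounds $O(d^3\varepsilon^{-2}\delta^{-1})$ and $O(d^3\varepsilon^{-2}\log(\delta^{-1}))$ of Blanchet (2009).

The ordering of the columns enters the analysis of $L$ only through the next lemma, which we verify last.

**Lemma 3.** *For $1\le k\le n$:*

(i) *$\theta_{k+1}\le2c_k/d_k$.*

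(ii) *If $c_k>2K$, then $d_k\ge d/2$.*

We first rewrite $L$. Fix a run of the algorithm that produces a table. Let $\mathbf s$ be the state just before column $k$ is chosen, so that $\sum_is_i=d_k$, and put

$$
p_k=\sum_i\binom{s_i}2,\qquad p_{n+1}=0 .
$$

The set $\Gamma$ chosen at step $k$ satisfies $\sum_{i\in\Gamma}(s_i-1)=p_k-p_{k+1}\ge0$. Hence

$$
\prod_{i\in\Gamma}a_i=e^{\theta_{k+1}(p_k-p_{k+1})}\prod_{i\in\Gamma}s_i. \tag{2}
$$

To interpret $W_k$, consider an auxiliary experiment. Take $d_k$ points, of which $s_i$ belong to row $i$, and draw $c_k$ of them uniformly without replacement. Let $N$ be the number of pairs of drawn points that share a row. Give each point of row $i$ the value $s_i-1$, and let $Y$ be the total value of the drawn points. There are $\prod_{i\in\Gamma}s_i$ ways to take one point from each row of a given set $\Gamma$. Therefore

$$
W_k=\binom{d_k}{c_k}Z_k,\qquad\text{where}\quad Z_k=E\big[I(N=0)\,e^{\theta_{k+1}Y}\big]. \tag{3}
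$$

Over the whole run, the factors $\prod_{i\in\Gamma}s_i$ in (2) multiply to $\prod_ir_i!$. The binomial coefficients in (3) multiply to $d!/\prod_jc_j!$. We obtain the exact formula

$$
\log\frac L\varphi=\sum_{k=1}^n\ell_k,\qquad\text{where}\quad \ell_k=\log Z_k-\theta_{k+1}(p_k-p_{k+1}). \tag{4}
$$

**Lemma 4.** *Along any run that produces a table:*

(i) *If $c_k>2K$, then $\ell_k\le4Rc_k^2/d$.*

(ii) *If $c_k\le2K$, then $\ell_k\le\theta_{k+1}p_{k+1}-\theta_kp_k+O(d_k^{-2})$.*

*Proof.* Write $c=c_k$, $D=d_k$, $p=p_k$ and $\theta=\theta_{k+1}$. Since $0\le Y\le Rc$, Lemma 3(i) gives

$$
0\le\theta Y\le2Rc^2/D. \tag{5}
$$

Hence $\ell_k\le\log Z_k\le2Rc^2/D$, and part (i) follows from Lemma 3(ii).

Now let $c\le2K$. Then $\theta=O(1/D)$ by Lemma 3(i), and $p\le RD$. Each point is drawn with probability $c/D$, and each pair of points with probability $\binom c2/\binom D2$. Thus

$$
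EY=\frac{2cp}D,\qquad EN\ge\frac{c(c-1)p}{D^2}. \tag{6}
$$

Next we show that

$$
P(N=0)=1-EN+O(D^{-2}). \tag{7}
$$

Draw the points one at a time, and call a draw a *repeat* if its row has already appeared. After $t<c$ draws, the rows that have appeared contain $b\le Rc$ points, including the $t$ already drawn. So, given the past, the next draw is a repeat with probability $(b-t)/(D-t)\le b/D\le Rc/D$. The event $N\ge2$ requires two repeats, and hence has probability at most $c^2(Rc/D)^2=O(D^{-2})$. Since $N\le c^2$, we have $0\le EN-P(N\ge1)\le c^2P(N\ge2)$, which gives (7).

By (5),

$$
I(N=0)\,e^{\theta Y}\le I(N=0)+e^{\theta Y}-1=I(N=0)+\theta Y+O(D^{-2}).
$$

Taking expectations and using (6) and (7), we get

$$
\log Z_k\le Z_k-1\le\Big(\frac{2c\theta}D-\frac{c(c-1)}{D^2}\Big)p+O(D^{-2}).
$$

By definition, $\theta_kD^2=c(c-1)+\theta(D-c)^2$. The coefficient of $p$ above therefore equals $\theta-\theta_k+\theta c^2/D^2$. Since $\theta p=O(1)$, it follows that

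$$
\log Z_k\le(\theta_{k+1}-\theta_k)p_k+O(D^{-2}).
$$

Subtracting $\theta_{k+1}(p_k-p_{k+1})$ proves (ii). $\square$

*Proof of Theorem 2.* Only finitely many margins have $d<16R^2K$. Each has finitely many possible outputs, and $L=0$ whenever $\mu=0$. These margins can be absorbed into $C$. So assume that $d\ge16R^2K$ and that the run produces a table, as otherwise $L=0$.

The columns with $c_k>2K$ are the first $h$ columns, for some $0\le h<n$. Insert the bounds of Lemma 4 into (4). The terms with $k>h$ telescope, and $\theta_{n+1}p_{n+1}=0$. Hence

$$
\log\frac L\varphi\ \le\ \frac{4R}d\sum_{k\le h}c_k^2\ -\ \theta_{h+1}p_{h+1}\ +\ O\Big(\sum_{k>h}d_k^{-2}\Big).
$$

The first term is at most $4RK$, and the second is nonpositive. The third is $O(1)$, because the $d_k$ are distinct positive integers. Thus $L=O(\varphi)$, and Theorem 1 gives $L\le C\mu$.

Theorem 1 also shows that $EL=\mu>0$ once $d\ge16R^2K$. Statements (i) and (ii) now follow from Lemmas 1 and 2. $\square$

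The bound $L\le C\mu$ also holds for the refinement of Chen et al. (2005) that keeps these weights but discards the sets $\Gamma$ that cannot be completed to a table. Indeed, discarding sets can only decrease each $W_k$. The constant $C$ that we obtain grows rapidly with $R$ and $K$. Like the original bounds, it does not explain the very small variances seen in experiments.

*Proof of Lemma 3.* Part (i) is trivial for $k=n$. For $k<n$,

$$
\theta_{k+1}\le\frac{c_{k+1}}{d_{k+1}}\le\frac{c_{k+1}+c_k}{d_{k+1}+c_k}\le\frac{2c_k}{d_k}.
$$

The first and last steps use the ordering of the columns, and the middle step uses $c_{k+1}\le d_{k+1}$.

For (ii), every $j<k$ has $c_j\ge c_k>2K$. Therefore

$$
d-d_k=\sum_{j<k}c_j\le\frac1{2K}\sum_{j<k}c_j^2\le\frac d2.\qquad\square
$$
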